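\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\rX}{r_{\text{X}}}
\newcommand{\nRE}{n_{\text{RE}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{Exact conflict rates at crossings, from free flow to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of conflicts between two crossing traffic streams is calculated exactly, with their interaction taken fully into account. The model is the exclusion process with random right of way of Leich, Nippold, Schadschneider and Wagner, for long approaches and without random braking. Their theory treats the streams as independent and gives a product law for small flows. Here, the rates of crossing and rear-end conflicts are obtained for all flows below capacity. The solution is an integral over an explicit algebraic curve and involves the conformal map of its interior. For a clocked inflow it reduces to one elliptic integral. The crossing rate always exceeds the product of the flows, and the first correction to the product law and the saturation level are found in closed form. For equal flows, saturation is approached with a logarithmic singularity whose amplitude is calculated.
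\end{abstract}

\begin{highlights}
\item The rates of crossing and rear-end conflicts of a deterministic exclusion process with random inflow and random right of way are derived without a mean-field assumption.
\item The interaction of the streams always raises the number of crossing conflicts above the product law, by a factor of at most ten.
\item Saturation sets in at twice the smaller flow. For equal flows it is reached with infinite slope.
\end{highlights}

\end{frontmatter}

\section{Introduction}

Any prediction of the safety of an intersection needs a law that turns traffic flows into crash numbers. In traffic engineering this law is fitted to data \cite{Lord,Hoye}, usually as $N\propto Q_1^{\beta_1}Q_2^{\beta_2}$, where $N$ is the number of crashes and $Q_1,Q_2$ are the average daily flows. The fitted exponents are typically below one \cite{HSM}.

Leich et al.\ \cite{Leich} proposed to derive the law from the mechanics of a single crossing, with crashes as a small fixed fraction of the conflicts. Assuming independent streams with flows $q_i$ and speeds $v_i$, they obtained a crossing conflict rate proportional to $q_1q_2/(v_1v_2)$, which is a product law in the flows as long as these are small. Their simulations show a stronger growth at intermediate flows and saturation near capacity. Neither effect is calculated by their theory, in which the speeds have to be taken from the simulation. The present paper calculates both, for their exclusion process without random braking.

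\subsection{Conflicts and Crossings in Cellular Automata}

Dangerous situations in models of Nagel--Schreckenberg type \cite{NaSch} were introduced in \cite{Boccara}, and exact results exist for a single lane \cite{Huang}. Crashes at intersections have been studied by simulation, see e.\,g.\ \cite{Marzoug}. Analytical work on crossing lanes, often based on the totally asymmetric simple exclusion process (TASEP), has dealt with currents and densities \cite{Ishibashi,Foulaadvand}. Closest to the present set-up is \cite{Appert}, which gives the phase diagram of two open lanes with deterministic motion and a frozen shuffle update. Below capacity, the currents are simply the inflows. The conflict rate is harder to obtain, since it depends on the joint distribution of the two queues.

\subsection{Crossings as Queues}

Mean delays of merging streams are a classical subject \cite{Cowan,Viterbi}. The joint distribution of two queues that share a server was found for Poisson arrivals and exponential service in \cite{FI,KMM}. The reduction to a boundary value problem that is used below is due to Fayolle and Iasnogorodski \cite{FI}, see also \cite{CohenBoxma}. The heavy-traffic limit of that model is studied in \cite{Knessl}.

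Walraevens et al.\ \cite{Walraevens} treat a discrete-time queue in which ties are broken at random, by boundary value theory and by power series. The clocked variant introduced below is a special case of their queue. The TASEP with its usual inflow is not. Its arrivals are correlated in time and may occur in the middle of another vehicle's passage, and the resulting kernel equation is cubic in each variable. To the author's knowledge, its conflict rates have not been calculated before.

\subsection{Outline}

Section~\ref{sect:theory} maps the crossing to a random walk of two delays and derives a boundary value problem. Section~\ref{sect:results} solves it. The main results are Eqs.~(\ref{eq:main}) and (\ref{eq:elliptic}) for the crossing conflict rate $\rX$, and Eq.~(\ref{eq:RE}) for the rear-end conflicts. For the rules of \cite{Leich}, with rates per time-step, the limiting laws are
\[
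\rX\simeq
\begin{cases}
q_1q_2\left[1+\tfrac32(q_1+q_2)\right] & \text{for small flows},\\[3pt]
q_1q_2/(1-\tfrac32q_2) & \text{for } q_1\to0 \text{ and any } q_2<\tfrac12,\\[3pt]
\dfrac12-\dfrac{\sqrt{11/3}}{\arccos(4/7)}\,\eps\ln\dfrac1\eps & \text{for } q_1=q_2=\tfrac14(1-\eps),\ \eps\to0 .
\end{cases}
\]
Above capacity, $\rX$ is exactly twice the smaller outflow. All results are analytical.

\section{A theory of two interacting streams}
\label{sect:theory}

\subsection{Models}

Two lanes share one site X, behind which vehicles leave freely. The update is parallel, and a vehicle advances whenever the next site is empty ($p_{\text{brake}}=0$ in the notation of \cite{Leich}). The last site before X is called the stop site. A time at which X is empty is called a decision time. If exactly one stop site is occupied at such a time, its vehicle is released onto X. If both are occupied, a \emph{crossing conflict} is counted, and lane $i$ is released with probability $\theta_i>0$, where $\theta_1+\theta_2=1$. In both cases X is empty again two steps later. A \emph{rear-end conflict} is counted in every step in which a vehicle is blocked by the one ahead in its own lane.

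A vehicle is inserted into lane $i$ with probability $a_i\in(0,1)$ if the first site is empty at the beginning of the step. Write $b_i=1-a_i$. The approaches are taken to be infinitely long, so that queues never disturb the inflow. The headways are then independent and equal to $\tau+G_i$ with $\tau=2$, where
\begin{equation}
\text{Prob}(G_i=k)=a_ib_i^k\quad(k\ge0),\qquad \frac1{q_i}=\tau+\frac{b_i}{a_i}. \label{eq:headway}
\end{equation}
The choice $\tau=2$, $\theta_i=\frac12$ gives the rules of \cite{Leich} and is called the \emph{standard crossing}.

In a second, \emph{clocked} variant, vehicles are inserted only at even steps, and time is counted in double steps. Then Eq.~(\ref{eq:headway}) holds with $\tau=1$ and $q_i=a_i$. In both variants a passage takes the time $\tau$, so they can be treated together. Put
\[
q=q_1+q_2,\qquad \eps=1-\tau q .
\]
Unless stated otherwise, the crossing is below capacity, $\eps>0$. Then $\tau q_i<\theta_i$ holds for at least one lane, and the lanes are numbered so that
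\begin{equation}
\tau q_1<\theta_1. \label{eq:label}
\end{equation}

\subsection{From vehicles to delays}

Let $A_j$ be the time at which vehicle $j$ of a lane would reach the stop site if unhindered, and $d_j$ the time of its release, both in single steps. It reaches the $k$-th site before X at the time
\[
t_j(k)=1+\max\{t_j(k+1),\,t_{j-1}(k-1)\},\qquad t_j(0)=d_j+1 .
\]
Since $A_j-A_{j-1}\ge2$ and $d_j-d_{j-1}\ge2$, this is solved by $t_j(k)=\max\{A_j-k+1,\,d_{j-k}+k+1\}$, with $d_j=-\infty$ for $j\le0$. In particular, $t_j(1)=\max\{A_j,d_{j-1}+2\}$. At a decision time $t$, the stop site is therefore occupied exactly if the first unreleased vehicle has $A_j\le t$.

Let $w_i=t-A_j$ be the delay of this vehicle in lane $i$. Lane $i$ is waiting if $w_i\ge0$, and the decision time is called idle if neither lane is waiting. From one decision time to the next, $(w_1,w_2)$ changes by
\begin{equation}
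\begin{array}{ll}
(-G_1,\ \tau) & \text{if lane 1 is released},\\
(\tau,\ -G_2) & \text{if lane 2 is released},\\
(1,\ 1) & \text{if idle}.
\end{array} \label{eq:walk}
\end{equation}
The geometric distribution has no memory. Given the arrivals and releases so far, a negative $w_i$ is thus distributed as $-1-G_i$, independently of the other lane, and the process starts afresh at each idle time. A busy period with $n$ vehicles needs $n$ arrivals within the time $\tau n$. For $\eps>0$ this has exponentially small probability, so there is a stationary state in which all moments are finite.

Let $\av{f}$ be the sum of $f$ over the decision times, per unit of time, in the long run. The notation $\av{f;B}$ restricts the sum to the event $B$, and $\av{B}$ is the rate of $B$. Idle times have the rate $\eps$, and $\rX=\av{w_1\ge0,\,w_2\ge0}$. Let $P_1=\av{w_1\ge0>w_2}$ be the rate of unopposed releases of lane 1, and define $P_2$ likewise. Every vehicle leaves either unopposed or by winning a conflict, so
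\begin{equation}
q_i=P_i+\theta_i\rX. \label{eq:flow}
\end{equation}
It therefore suffices to find $P_1$.

\subsection{From delays to a boundary value problem}
\label{sect:bvp}

A negative delay has the generating function $\nu_i(x)=a_i/(x-b_i)$. The first two steps in Eq.~(\ref{eq:walk}), and the step taken in a conflict, have the generating functions
\[
T_1=xy^\tau\nu_1(x),\qquad T_2=yx^\tau\nu_2(y),\qquad K(x,y)=\theta_1T_1+\theta_2T_2 .
\]
For $x>b_1$ and $y>b_2$, the kernel $K$ is strictly convex in $(\ln x,\ln y)$. Define $F=\av{x^{w_1}y^{w_2};\,w_1,w_2\ge0}$ and
\[
\Phi_1(x)=\frac{\av{x^{w_1};\,w_1\ge0>w_2}}{\nu_1(x)},\qquad
\Phi_2(y)=\frac{\av{y^{w_2};\,w_2\ge0>w_1}}{\nu_2(y)} .
\]
Then $\Phi_1(b_1)=0$ and $\Phi_1(1)=P_1$. Stationarity of $\av{x^{w_1}y^{w_2}}$ gives, for $b_1<|x|\le1$ and $b_2<y\le1$,
\begin{equation}
\frac{(1-K)F}{\nu_1(x)\nu_2(y)}+(1-T_1)\Phi_1(x)+(1-T_2)\Phi_2(y)=\eps\,(xy-1). \label{eq:functional}
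\end{equation}

This equation holds in a larger disc. By Eq.~(\ref{eq:label}), $\partial_xK(1,1)=\tau-\theta_1/q_1<0$. Hence $K(x,1)=1$ has a second root $x_1>1$, and $K(x,1)<1$ for $1<x<x_1$. For such $x$, the expected next value of $x^{w_1}$ is at most $K(x,1)x^{w_1}$ if $w_1\ge0$, and at most $x^\tau$ otherwise. Iteration gives
\begin{equation}
\av{x^{w_1}}\le \frac{x^\tau}{1-K(x,1)}. \label{eq:tail}
\end{equation}
Thus $F$ and $\Phi_1$ are analytic in $|x|<x_1$, and Eq.~(\ref{eq:functional}) extends to this disc.

The unknown $F$ drops out where $K=1$. For $b_2<y\le1$ this condition reads
\begin{equation}
(x-b_1)(1-\mu x^\tau)=\lambda x,\qquad \lambda=\theta_1a_1y^\tau,\quad \mu=\frac{\theta_2a_2y}{y-b_2}. \label{eq:kernel}
\end{equation}
As $y$ grows, $\lambda<1$ increases and $\mu$ decreases from $\infty$ to $\theta_2$. For $\tau=1$ there is a pair of roots with sum $\Sigma=b_1+(1-\lambda)/\mu$ and product $\Pi=b_1/\mu$. For $\tau=2$ there is a negative root $-s/\mu$, where $s$ is the positive solution of
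\[
\frac{s^2}{\mu}+\frac{\lambda s}{s+b_1\mu}=1 .
\]
The remaining pair has $\Sigma=b_1+s/\mu$ and $\Pi=b_1/s$. The left-hand side of the last equation increases with $s$ and $\lambda$ and decreases with $\mu$, so $s$ decreases with $y$. In both variants, therefore, $\Sigma>0$, and $\Pi>0$ increases strictly with $y$. Whenever the pair is real, both its members are positive.

At $y=1$ the pair is $\{1,x_1\}$, so $\Pi\le x_1$ throughout. For $y$ close to $b_2$ the pair is real as well, because the difference of the two sides of Eq.~(\ref{eq:kernel}) changes sign between $b_1/2$ and $b_1$. On the other hand, every positive root lies strictly between $b_1$ and $\mu^{-1/\tau}$. At the value $y_0$ with $\mu=b_1^{-\tau}$ there is no such root, and the pair is not real.

Let $(y_-,y_+)$ be the largest interval around $y_0$ on which the pair is not real. At its ends the pair merges into double roots $x_-$ and $x_+$, and the position of the positive roots shows that $0<x_-<b_1<x_+$. In between, $|x|^2=\Pi(y)$ is strictly increasing. Consequently
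\begin{equation}
\Gamma:\quad x=\tfrac12\Sigma(y)\pm i\sqrt{\Pi(y)-\tfrac14\Sigma(y)^2},\qquad y_-\le y\le y_+, \label{eq:curve}
\end{equation}
is a simple closed curve, and each of its points determines $y$. It lies in the right half-plane and in the disc $|x|\le\sqrt{x_1}<x_1$. Its interior $\Omega$ meets the real axis in $(x_-,x_+)$ and thus contains $b_1$.

On $\Gamma$ one has $\theta_2(1-T_2)=-\theta_1(1-T_1)$, and $T_1\neq1$ if $x$ is not real. Divide Eq.~(\ref{eq:functional}) by $1-T_1$ and take the imaginary part. Since $\Phi_2(y)$ is real, this leaves
\begin{equation}
\im\Phi_1(x)=\eps\im R(x)\quad\text{on }\Gamma\setminus\{x_\pm\},\qquad R=\frac{xy-1}{1-T_1}. \label{eq:bvp}
\end{equation}

\section{Results}
\label{sect:results}

\subsection{Crossing conflicts versus flows}

Let $\psi$ be the conformal map of the unit disc onto $\Omega$ with $\psi(0)=b_1$ and $\psi'(0)>0$, and let $\varphi$ be its inverse. By Carath\'eodory's theorem, $\psi$ extends continuously to the circle. By symmetry, it is real on the real axis and takes the upper half-circle to the upper half of $\Gamma$. Hence $\Phi_1(\psi(z))=\sum_{n\ge1}c_nz^n$ with real $c_n$, and Eq.~(\ref{eq:bvp}) gives
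\[
c_n=\frac{2\eps}{\pi}\int_0^\pi\im R(\psi(e^{i\omega}))\sin n\omega\,d\omega .
\]
Summing the series and using Eq.~(\ref{eq:flow}) yields the exact conflict rate for all flows below capacity:
\begin{equation}
\rX=\frac{q_1-\Phi_1(1)}{\theta_1},\qquad
\Phi_1(x)=\frac{2\eps}{\pi}\int_0^\pi\frac{\varphi(x)\sin\omega\;\im R(\psi(e^{i\omega}))}{1-2\varphi(x)\cos\omega+\varphi(x)^2}\,d\omega . \label{eq:main}
\end{equation}

The integral holds for $x\in\Omega$. If $\tau q_2\le\theta_2$, then $x=1$ can be inserted directly. Indeed, in this case $\partial_yK(1,1)\le0$, so $K(1,y)>1$ for $y<1$. If $x_+\le1$, convexity between $(x_+,y_+)$ and $(x_1,1)$ would give a point with $y<1$ and $K(1,y)\le1$. Hence $x_+>1$ and $1\in\Omega$.

For the remaining flows, $x=1$ need not lie in $\Omega$. In every case, $\Phi_1(1)$ is the sum of the Taylor series of the integral about $x=b_1$. This series converges geometrically, since its radius is at least $x_1-b_1>1-b_1$.

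\subsection{Crossing conflicts for the clocked inflow}

For $\tau=1$ the conformal map can be eliminated. On $\Gamma$ put
\[
\sigma_1=1-b_1/x,\qquad \sigma_2=\theta_1T_1,\qquad \sigma_3=u=b_2/y .
\]
With $1-\sigma_2=\theta_2T_2$ one finds $\prod\sigma_k=a_1\theta_1b_2=:M_0$ and $\prod(1-\sigma_k)=b_1\theta_2a_2=:M_1$. The monic cubics with the roots $\sigma_1,\sigma_2,\sigma_3$ and with the roots $a_1,\theta_1,b_2$ thus agree at $0$ and at $1$. It follows that
\begin{equation}
\prod_k(\sigma-\sigma_k)=\sigma(1-\sigma)\,[\kappa(\sigma)-\kappa(u)],\quad
\kappa(\sigma)=\frac{(\sigma-a_1)(\sigma-\theta_1)(\sigma-b_2)}{\sigma(1-\sigma)} . \label{eq:cubic}
\end{equation}
This cubic is real, so $\sigma_2=\bar\sigma_1$. From $|\sigma_1|^2=M_0/u$ and $|1-\sigma_1|^2=M_1/(1-u)$, the imaginary part of $\sigma_1$ on the upper half of $\Gamma$ is
\[
Y(u)=\sqrt{\frac{M_0}{u}-\frac14\Bigl(1+\frac{M_0}{u}-\frac{M_1}{1-u}\Bigr)^2}.
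\]
Here $u$ runs through $(u_1,u_2)=(b_2/y_+,b_2/y_-)$. This is the largest interval around $b_2/y_0=1-M_1$ on which the radicand is positive.

To evaluate $R$, put $\eta=1/\nu_2(y)$, so that $\eta-1=(b_2-u)/(a_2u)$. Then $xy=\eta(1-\sigma_2)/\theta_2$ and $R=\theta_1\eta/\theta_2+\theta_1(\eta-1)/(\theta_1-\sigma_2)$. Eq.~(\ref{eq:cubic}) at $\sigma=\theta_1$ gives $|\theta_1-\sigma_2|^2=\theta_1\theta_2(u-a_1)(u-b_2)/[u(1-u)]$. Therefore
\[
\im R=\frac{(1-u)\,Y(u)}{\theta_2a_2\,(u-a_1)}.
\]

The function $f(x)=\kappa(1-b_1/x)$ takes the real value $\kappa(u)$ on $\Gamma$. It does not vanish there. Otherwise the $\sigma_k$ would be $a_1,\theta_1,b_2$ in some order, but $a_1$ is strictly the smallest of these and can equal neither the double root $\sigma_1=\sigma_2$ nor $u>b_2$. In $\Omega$, the only pole of $f$ is a simple one at $b_1$, so by the argument principle $f$ has exactly one zero in $\Omega$. Its zeros are $1$, $b_1/\theta_2$ and $b_1/a_2$, and the one in $\Omega$ must be the smallest, $x=1$.

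The residue theorem now gives $\Phi_1(1)-\Phi_1(b_1)=(2\pi i)^{-1}\oint_\Gamma\Phi_1\,df/f$. Adding the two halves of $\Gamma$ and using Eq.~(\ref{eq:bvp}) leads to the elliptic integral
\begin{equation}
\rX=\frac{q_1}{\theta_1}-\frac{1-q_1-q_2}{\pi\theta_1\theta_2q_2}\int_{u_1}^{u_2}\frac{1-u}{u-q_1}\,\frac{\kappa'(u)}{\kappa(u)}\,Y(u)\,du . \label{eq:elliptic}
\end{equation}
It holds for all flows below capacity, with the lanes numbered as in Eq.~(\ref{eq:label}).

\subsection{Small flows and minor roads}

An elementary formula for both variants follows by sorting the conflicts according to the preceding decision. After an idle time, a conflict has the probability $a_1a_2$. After a release of lane 1, that lane is waiting again with probability $1-b_1^{w_1+1}\ge a_1$. Lane 2 is then waiting for certain if it has just lost a conflict, and with probability $1-b_2^\tau$ otherwise. Hence
\[
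\rX\ge\eps a_1a_2+P_1a_1(1-b_2^\tau)+P_2a_2(1-b_1^\tau)+(\theta_1a_1+\theta_2a_2)\rX .
\]
With Eq.~(\ref{eq:flow}) and $a_i=q_i/[1-(\tau-1)q_i]$ this becomes
\begin{equation}
\rX\ge r_0:=\frac{a_1a_2\,[1-(\tau-1)(q_1a_2+q_2a_1)]}{1-\theta_1a_1b_2^\tau-\theta_2a_2b_1^\tau}>q_1q_2 . \label{eq:lower}
\end{equation}
The last inequality is obvious for $\tau=1$. For $\tau=2$, the numerator is at least $q_1q_2$ if $q_1b_2+q_2b_1\ge q_1q_2$. This holds because $b_2\ge1-2q_2>2q_1$ and likewise $b_1>2q_2$.

The estimate loses only those conflicts that follow the release of a vehicle with $w_i\ge1$. Such a vehicle has been delayed by an earlier one from the other lane, so the busy period contains at least two vehicles from each lane. To bound this contribution, generate the arrivals from independent attempts with probability $a_i$ per step, and discard attempts that come less than $\tau$ after an accepted one. The number accepted is the size of the largest $\tau$-spaced set of attempts, so forcing one attempt raises it by at most one. Summing over the times of the four required vehicles bounds the lost rate by
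\[
a_1^2a_2^2\sum_n n\,(\tau n)^4\,\text{Prob}(\text{at least $n-4$ arrivals in the time $\tau n$}) .
\]
The probability decays exponentially in $n$. Uniformly for $\eps$ bounded away from zero, therefore,
\begin{equation}
\rX=r_0+O(q_1^2q_2^2). \label{eq:approx}
\end{equation}
For the standard crossing, this gives the first correction to the product law, and the law for a minor road that crosses a major road with any flow $q_2<\frac12$:
\begin{equation}
\rX=q_1q_2\left[1+\tfrac32q+O(q^2)\right],\qquad
\lim_{q_1\to0}\frac{\rX}{q_1}=\frac{q_2}{1-\frac32q_2}. \label{eq:small}
\end{equation}

\subsection{Rear-end conflicts versus flows}

Let $I_i=1$ if lane $i$ is released, and $I_i=0$ otherwise. The total standing time of all vehicles per unit of time is $D=\av{w_1I_1+w_2I_2}$. Mean delays of this kind are known \cite{Cowan,Viterbi}, and a short derivation is included for completeness.

Let $\Delta$ be the time to the next decision, and let $\delta$ denote the change of a variable up to that time. Put $\rho_i=\tau q_i$, $e_i=q_i/a_i=1-(\tau-1)q_i$ and $Z=q_1w_1+q_2w_2$. Given the decision, $\delta w_i$ has the mean $\Delta-I_i/q_i$. The mean of $\delta Z$ is $(I_0-\eps\Delta)/\tau$, where $I_0$ indicates an idle time, and $\av{ZI_0}=-\eps(e_1+e_2)$. Stationarity of $w_i^2$ and of $Z^2$ gives
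\begin{equation}
D=\av{Z\Delta}+\frac12\sum_iq_i\av{(\delta w_i)^2},\qquad
\av{Z\Delta}=\frac{\tau}{2\eps}\av{(\delta Z)^2}-e_1-e_2 . \label{eq:moments}
\end{equation}
With $q_i^2\,\text{Var}\,G_i=(1-\rho_i)e_i$, Eq.~(\ref{eq:walk}) yields
\begin{align*}
q_i\av{(\delta w_i)^2}&=q_i\eps+\rho_1\rho_2+(1-\rho_i)e_i+(1-\rho_i)^2,\\
\av{(\delta Z)^2}&=\eps q^2+q\eps^2+\sum_iq_i(1-\rho_i)e_i .
\end{align*}
Insert $1-\rho_1=\eps+\rho_2$ and $1-\rho_2=\eps+\rho_1$ into the last sum. All terms of $D$ without the factor $1/\eps$ cancel, and $D=\rho_1\rho_2(e_1+e_2)/(2\eps)$.

Now take $\tau=2$. A vehicle stands on a stop site for two steps after each lost conflict. It stands there for one step if it arrives in the middle of an unopposed passage of the other lane, which happens at the rate $a_2P_1+a_1P_2$. Every other standing step is a rear-end conflict. Their number per time-step, summed over both approaches, is therefore
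\begin{equation}
\nRE=\frac{2q_1q_2(2-q)}{1-2q}-a_2q_1-a_1q_2-(2-\theta_1a_2-\theta_2a_1)\,\rX . \label{eq:RE}
\end{equation}
Together with Eq.~(\ref{eq:main}), this determines the rear-end conflicts, and thus the ratio of the two conflict types that was suggested in \cite{Leich} as an empirical test. For the standard crossing,
\[
\nRE=\tfrac52\,q_1q_2\,q\,[1+O(q)]\quad(q\to0),\qquad \nRE=\frac{3q_1q_2}{\eps}+O(1)\quad(\eps\to0).
\]
The crossing thus produces rear-end conflicts only at third order in the flows. The terms $q_1^2+q_2^2$ found in \cite{Leich} are absent without random braking.

\subsection{Saturation}

Eq.~(\ref{eq:flow}) implies $\rX\le\min_i q_i/\theta_i$. This uses only the rule for resolving conflicts. With $q_i$ as the outflows, it also holds for the two models with random braking in \cite{Leich}.

In the present model the bound is reached at capacity. Let the flows tend to a point with $\eps=0$ and $0<\tau q_1<\theta_1$. An unopposed release of lane 1 with $w_1\le k$ is followed by an idle time with probability at least $b_1^{k+1}b_2^\tau$. Hence $P_1\le\eps\, b_1^{-k-1}b_2^{-\tau}+\av{w_1>k}$. By Eq.~(\ref{eq:tail}), the last term is uniformly small for large $k$. So $P_1\to0$ and $\rX\to q_1/\theta_1$.

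Above capacity, let $q_i$ denote the demands, numbered so that $q_1/\theta_1\le q_2/\theta_2$. Lane 1 gets at least the share $\theta_1$ of the releases while it is waiting, so its outflow is at least $\min\{q_1,\theta_1/\tau\}$. The remaining capacity is less than $q_2$, and after a finite time lane 2 is always waiting. From then on, lane 1 gets exactly that share, and each of its vehicles leaves by winning a conflict. Thus
\begin{equation}
\rX=\min\{q_1/\theta_1,\ q_2/\theta_2,\ 1/\tau\}\qquad(\eps<0). \label{eq:sat}
\end{equation}

The highest conflict rate is approached when both lanes become critical together. Let $\theta_i=\frac12$, $q_1=q_2$ and $\eps\to0^+$. The mean $m=\E G$ satisfies $m-\tau=2\eps/q$ and $m+\tau=2/q$. Put $\ell=1+\max\{w_1,0\}+\max\{w_2,0\}$. The constants in the following are independent of $\eps$.

First, the distribution of $\ell$ is estimated. For $x=y=e^{-\zeta}$ and small $\zeta>0$, one has $T_1=T_2=K=\E e^{\zeta(G-\tau)}\ge1+c\zeta^2$ with $c>0$. Eq.~(\ref{eq:functional}) then gives
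\[
\av{e^{-\zeta(w_1+w_2)};\,\text{not idle}}=\frac{\eps\,\nu_1\nu_2\,(1-e^{-2\zeta})}{K-1}=O(\eps/\zeta).
\]
Choosing $\zeta$ proportional to $1/k$ shows that $\av{\ell\le k}=O(\eps k)$. Also, $\av{\ell}=O(1/\eps)$ by Eq.~(\ref{eq:moments}). It follows that
\begin{equation}
\av{\ell^{-2}}=O(\eps),\quad \av{\ell^{-1};\ell\le k}=O(\eps\ln k),\quad \av{\ln\ell}=q\ln\frac1\eps+O(1) \label{eq:ell}
\end{equation}
for $k\ge2$. The first two estimates are summations by parts. In the third, idle times do not contribute, and the others have the total rate $q$. The upper bound is then Jensen's inequality. The lower bound holds because the negative part of $\ln(\eps\ell)$ contributes at most $\int_0^\infty\av{\ell\le e^{-v}/\eps}\,dv=O(1)$.

Second, stationarity is applied to a harmonic test function, a device familiar from reflected Brownian motion in a wedge \cite{VW}. Put
\[
z=w_1+w_2+i\gamma(w_1-w_2),\qquad
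\gamma^2=\frac{\E(G-\tau)^2}{\E(G+\tau)^2}=\frac{\tau+1}{5\tau+1}+O(\eps).
\]
Let $h=\re(z\ln z)=\re z\,\ln|z|-\im z\,\arg z$ for $\re z\ge0$ and $|z|\ge1$. Extend $h$ smoothly to the plane by continuing $\arg z$ to a smooth periodic function of the angle and cutting off near $z=0$. Its derivatives of order $j=2,3$ are then $O((1+|z|)^{1-j})$. The steps and the negative delays have uniformly exponential tails, so the mean change of $h$ can be found by Taylor expansion.

In a conflict, $\delta z=\tau-G\mp i\gamma(\tau+G)$ with equal probabilities. Thus $\E\,\delta z=\tau-m$, and $\E(\delta z)^2=0$ by the choice of $\gamma$. The second-order term vanishes, and
\[
\E\,\delta h=(\tau-m)\ln\ell+O(\eps)+O(\ell^{-2}).
\]
In an unopposed release of lane 1, $\E\,\delta z=\tau-m-i\gamma(m+\tau)$. Furthermore, $\arg z=\arctan\gamma+O(|w_2|/\ell)$ unless $|w_2|>\ell/2$, which has exponentially small probability in $\ell$. Averaging over $w_2$ gives
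\[
\E\,\delta h=(\tau-m)\ln\ell+(m+\tau)\gamma\arctan\gamma+O(\eps)+O(\ell^{-1}).
\]
The same holds for lane 2, and the idle times contribute $O(\eps)$ in total. With $P=P_1+P_2$, the condition $\av{\delta h}=0$ and Eq.~(\ref{eq:ell}) give
\[
\frac2q\,P\,\gamma\arctan\gamma=2\eps\ln\frac1\eps+O(\eps\ln k)+O(P/k).
\]
Take $k=\ln(1/\eps)$. Then $P=O(\eps k)$, so the last term is $O(\eps)$. Since $\rX=q-P$,
\begin{equation}
\rX=\frac1\tau\left[1-\frac{\eps\ln(1/\eps)}{\gamma_0\arctan\gamma_0}\right]+O\Bigl(\eps\ln\ln\frac1\eps\Bigr),\qquad
\gamma_0=\sqrt{\frac{\tau+1}{5\tau+1}} . \label{eq:log}
\end{equation}
The amplitude of $\eps\ln(1/\eps)$ is $\sqrt{11/3}/\arccos(4/7)$ for the standard crossing and $6\sqrt3/\pi$ for the clocked inflow. For equal demands, the conflict rate therefore meets its plateau with infinite slope.

\subsection{Crash numbers and daily flows}

For the standard crossing below capacity, $\rX\le D/2=q_1q_2(2-q)/(1-2q)$, because each conflict costs the loser two steps. Also, $\rX\le2\min_iq_i\le4q_1q_2/q$. Use the first bound for $q\le\frac25$ and the second for $q\ge\frac25$. Together with Eq.~(\ref{eq:lower}),
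\begin{equation}
q_1q_2<\rX\le10\,q_1q_2 . \label{eq:band}
\end{equation}
By Eq.~(\ref{eq:sat}), this also holds above capacity if the $q_i$ are the outflows.

Suppose now, as in \cite{Leich}, that a fixed fraction $\alpha$ of the conflicts ends in a crash. Let the flows $q_i(t)=Q_ig_i(t)$ follow fixed bounded daily profiles, slowly enough for the stationary rates to apply. The expected number $N$ of crossing crashes in a period $T_{\text{obs}}$ then obeys
\[
1<\frac{N}{\alpha T_{\text{obs}}\,\overline{g_1g_2}\;Q_1Q_2}\le10 ,
\]
where the bar is the daily average. By Eq.~(\ref{eq:small}), the ratio tends to one for small flows. So $N/(Q_1Q_2)$ never falls below its low-flow limit, even if the crossing is saturated during the peak hours. A law with $\beta_1,\beta_2<1$ would make this ratio largest at the smallest flows.

\section{Conclusions}

For the TASEP crossing without random braking, the product law of \cite{Leich} has been replaced by exact conflict rates, Eqs.~(\ref{eq:main}), (\ref{eq:RE}) and (\ref{eq:sat}). They hold for any bias in the right of way and need no speeds as input. The two departures from the product law that were seen in the simulations of \cite{Leich} both occur in this model and have been calculated. The stronger growth arises because a vehicle that has to wait can meet further vehicles of the other stream. Saturation arises because every conflict releases a vehicle, so that the outflows limit the conflict rate.

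Neither effect lowers the number of crossing conflicts below the product law. Within this model, exponents below one that extend down to small flows must therefore have another origin, such as the errors in the measured flows considered in \cite{Leich} or a crash probability that depends on the traffic state.

The solution has limits. For the standard inflow, the conformal map in Eq.~(\ref{eq:main}) is not given in closed form, although the limiting laws and the bounds are elementary. The simulations in \cite{Leich} used $p_{\text{brake}}=0.25$ and finite lanes, and one of their models has $v_{\text{max}}=2$. These cases are not solved here, and only the upper bound from Eq.~(\ref{eq:flow}) has been shown for them. With random braking on the approaches, the state of a lane is no longer described by a single delay. Whether the logarithm in Eq.~(\ref{eq:log}) survives there is an open question.

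\end{document}
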